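\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{vojta}{Vojta's inequality}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\et}{\tilde{\eta}}
\newcommand{\mc}{\mathcal}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Large deviations beyond the diagonal range]
{Large deviations for the logarithm of the Riemann zeta-function
and its iterated integrals beyond the diagonal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

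\begin{document}

\begin{abstract}
Let $1/2<\s<1$. The tails of $\log\zeta(\s+it)$ and of its $m$-th iterated
integral have been determined only up to a small multiple of
$(\log T)^{1-\s}/(\log\log T)^{m+1}$. From Vojta's height inequality, a proof
of which has recently been announced, we deduce that they are asymptotically
equal to the tails of the random Euler product up to any multiple of this
quantity, in every direction. The same holds for Dirichlet $L$-functions to
every large prime modulus. This improves the known $\Omega$-results in
prescribed intervals by an unbounded factor. For almost all prime moduli we
obtain the asymptotic formula unconditionally, at every level of smaller order
than the conjectured maximum.
\end{abstract}

\maketitle

\section{\textbf{Introduction and the statement of results}}

This paper asks how far into the tail the values of $\log\zeta(\s+it)$ and of
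its iterated integrals follow the random Euler product. Following Inoue
\cite{In}, we put $\et_0(s)=\log\zeta(s)$, with the branch obtained by
horizontal continuation from $+\infty$, and
\[
\et_m(\s+it)=\int_\s^\infty\et_{m-1}(\alpha+it)\,d\alpha\qquad(m\ge1).
\]
The function $\et_m(s,\chi)$ is obtained from $L(s,\chi)$ in the same way.
The numbers $1/2<\s<1$, $m\in\ZZ_{\ge0}$ and $\theta\in\RR$ are fixed
throughout, and all constants may depend on them.

Let the $\XX(p)$ be independent and uniformly distributed on the unit circle,
and extend $\XX$ to a completely multiplicative function. The random model for
$\Re e^{-i\theta}\et_m(\s+it)$ and its tail are
\[
Z=\Re e^{-i\theta}\sum_p\sum_{j\ge1}
\frac{\XX(p)^j}{j^{m+1}p^{j\s}(\log p)^m},
\qquad \Phi(V)=\PP(Z>V).
\]
For fixed $V$, the number $\Phi(V)$ is the limit as $T\to\infty$ of
$\Phi_{T,T}(V)$, where
\[
\Phi_{T,H}(V)=\frac1H\meas\{t\in[T,T+H]:\ \Re e^{-i\theta}\et_m(\s+it)>V\};
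\]
see \cite{EIM}. Lamzouri \cite{La} for $m=\theta=0$, and Inoue
\cite[Theorem 2]{In} in general, proved that
\begin{equation}\label{known}
\Phi_{T,T}(V)=\exp\Big(-(A_m(\s)+o(1))\,V^{\frac1{1-\s}}
(\log V)^{\frac{m+\s}{1-\s}}\Big)\qquad(V\to\infty)
\end{equation}
with an explicit $A_m(\s)>0$, provided that
\begin{equation}\label{range}
V\le A\,\frac{(\log T)^{1-\s}}{(\log\log T)^{m+1}}
\end{equation}
with a sufficiently \emph{small} constant $A$. In particular $\Phi(V)$ is also
given by the right hand side of \eqref{known}. Inside this range, the ratio
$\Phi_{T,T}(V)/\Phi(V)$ was studied by Lamzouri, Lester and Radziwi\l\l{}
\cite{LLR} and by Endo, Inoue and Mine \cite{EIM}.

The tail at the end of \eqref{range} is only $\exp(-c\log T/\log\log T)$, so the
model is expected to persist further. The obstacle is that a large $A$ leads to
Dirichlet polynomials whose length is a large power of $T$. Unique
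factorization then no longer disposes of the off-diagonal terms, that is, of the
fractions $a/b\ne1$ with $a/b=1+O(1/T)$.

The $\Omega$-results stop at the same place. Montgomery \cite{Mo77} found values
of $\log|\zeta(\s+it)|$ of size $(\log T)^{1-\s}/(\log\log T)^{\s}$, but his
method needs positive coefficients and a long interval such as $[T^\beta,T]$.
In a prescribed interval, or for a general $L$-function, the known size is a
constant times $(\log T)^{1-\s}/\log\log T$; see \cite{Ra} and \cite{AP}.
Recently Dong, Yang, Zhao and Zhou \cite[Theorems 1.10 and 1.11]{DYZZ} obtained
negative values of this size, with an explicit finite constant, in $[T,2T]$, in
short intervals, and for every large prime modulus.

We pass this obstacle by means of the following height inequality. It is the
case of rational points of the conjecture of Vojta with truncated counting
functions \cite{Vo}.

\begin{vojta}
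Let $\mc X$ be a smooth projective variety over $\QQ$ with canonical divisor
$\mc K$. Let $\mc D$ be a simple normal crossings divisor, $\mc A$ an ample
divisor, and $\e>0$. There are a proper Zariski closed subset
$\mc Z\subset\mc X$ and a constant $C$ such that
\[
h_{\mc K+\mc D}(P)\le N^{(1)}(\mc D,P)+\e h_{\mc A}(P)+C
\qquad(P\in\mc X(\QQ)\setminus\mc Z).
\]
Here $N^{(1)}(\mc D,P)$ is the sum of $\log p$ over the primes at which $P$
meets $\mc D$ on a fixed integral model.
\end{vojta}

A proof was announced in December 2026 \cite{OA}. We have not checked that
proof, and so we mark each result that depends on the inequality. Below, $V_0$
denotes a sufficiently large constant.

\begin{theorem}\label{T1}
Assume Vojta's inequality, and let $A>0$ be arbitrary. As $T\to\infty$,
\[
\Phi_{T,T}(V)=(1+o(1))\,\Phi(V)\qquad\text{uniformly for}\quad
V_0\le V\le A\,\frac{(\log T)^{1-\s}}{(\log\log T)^{m+1}}.
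\]
If the Riemann Hypothesis is also assumed, and $\exp((\log T)^\beta)\le H\le T$
with $\beta>0$ fixed, then $\Phi_{T,H}(V)=(1+o(1))\Phi(V)$ uniformly for
$V_0\le V\le A(\log H)^{1-\s}/(\log\log H)^{m+1}$.
\end{theorem}

Thus \eqref{known} holds for every $A$. Moreover the theorem evaluates the
measure itself, not only its logarithm. Since $\Phi(V)>0$, it has the following
consequence.

\begin{corollary}\label{C1}
Assume Vojta's inequality. As $T\to\infty$,
\[
\frac{(\log\log T)^{m+1}}{(\log T)^{1-\s}}
\max_{T\le t\le2T}\Re e^{-i\theta}\et_m(\s+it)\longrightarrow+\infty .
\]
\end{corollary}

Next let $q$ be a prime. We write $(q-1)\Phi_q(V)$ for the number of
nonprincipal characters $\chi$ modulo $q$ such that $L(s,\chi)$ has no zero on
$[\s,1]$ and $\Re e^{-i\theta}\et_m(\s,\chi)>V$.

\begin{theorem}\label{T2}
Assume Vojta's inequality, and let $A>0$ be arbitrary. As $q\to\infty$ through
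the primes, $\Phi_q(V)=(1+o(1))\Phi(V)$ uniformly for
$V_0\le V\le A(\log q)^{1-\s}/(\log\log q)^{m+1}$.
\end{theorem}

If a thin set of moduli is discarded, then no hypothesis is needed and the range
becomes as long as the model allows. Put
$M_q=(\log q)^{1-\s}/(\log\log q)^{m+\s}$.

\begin{theorem}\label{T3}
For every $\e>0$ there is $a=a(\e)>0$ such that the following holds for large
$Q$. For all but at most $Q^\e$ primes $q\in(Q,2Q]$ we have
\[
\Phi_q(V)=\Phi(V)\bigg(1+O_\e\bigg(\Big(\frac V{M_q}\Big)^{\frac\s{1-\s}}\bigg)\bigg)
\qquad(V_0\le V\le aM_q).
\]
\end{theorem}

The order of $M_q$ cannot be increased, because $\Phi(V)<q^{-2}$ when $V$ is a
large multiple of $M_q$. Lower bounds for the frequency at this level, for
almost all prime moduli, are given in \cite[Theorems 1.7--1.9]{DYZZ} when $m=0$
and $\theta=\pi$. As in that paper, the average over $q$ lets us pay for the
number of frequencies rather than for their size.

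The same Diophantine input also shortens the waiting time in Kronecker's
theorem. The classical argument with Fej\'er kernels \cite[Chapter VIII]{Ti}
gives the next statement for intervals of length $e^{C(\e)y}$, where
$C(\e)\to\infty$ as $\e\to0$.

\begin{theorem}\label{T4}
Assume Vojta's inequality. Let $0<\e<1$ and $y\ge y_0(\e)$, and let $w_p$
$(p\le y)$ be complex numbers of modulus one. Every interval of length
$e^{\e y}$ contains a number $t$ such that $|p^{it}-w_p|<\e$ for all but at most
$\e\pi(y)$ primes $p\le y$.
\end{theorem}

This carries the gain in Corollary \ref{C1} over to general Euler products.

\begin{corollary}\label{C2}
Assume Vojta's inequality. Let $\log L(s)=\sum_{p}\sum_{j\ge1}b(p^j)p^{-js}$,
where $b(p^j)\ll1$ and $\sum_{x<p\le2x}|b(p)|\gg x/\log x$ for large $x$.
Suppose that $\log L(s)$ continues holomorphically to the region $\Re s\ge\s$,
$\Im s\ge t_0$, and is $O(\log\Im s)$ there. Then, as $T\to\infty$ with
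$(\log T)^2\le H\le T$,
\[
\frac{\log\log H}{(\log H)^{1-\s}}
\max_{T\le t\le T+H}\Re e^{-i\theta}\log L(\s+it)\longrightarrow+\infty .
\]
\end{corollary}

We should say what is not achieved. In Theorems \ref{T1} and \ref{T2} we can let
$A$ tend to infinity, but we give no explicit rate. The expected range
corresponds to $A\asymp(\log\log T)^{1-\s}$, and for $\zeta(s)$ it remains open.
The method also gives nothing new for $\s=1/2$.

The proofs rest on two propositions. For a positive rational number $z=a/b$ in
lowest terms we put $h(z)=\log(ab)$, and we call $z$ \emph{$x$-smooth} if no
prime factor of $ab$ exceeds $x$. Completely multiplicative functions are
extended to fractions in the obvious way. For a large number $Y$ and a constant
$D$ we write
\[
\ell=\log Y,\qquad N=\frac Y\ell,\qquad S=Y^\s\ell^m,\qquad
V_Y=\frac NS=\frac{Y^{1-\s}}{\ell^{m+1}},\qquad X=Y^D,
\]
and
\[
F(\xi)=\Re e^{-i\theta}\sum_{2\le n\le X}
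\frac{\Lambda(n)\xi(n)}{n^\s(\log n)^{m+1}} .
\]
The first proposition is unconditional. It lists the frequencies at which a
family has to be tested, and it tolerates a few failures.

\begin{proposition}\label{P1}
Let $D\ge12/(2\s-1)$ and $0<\eta<1$. There is $B=B(D,\eta)\ge1$ such that for
every $Y\ge Y_0(D,\eta)$ there is a set $\mc F$ of $X$-smooth positive rational
numbers with the following properties.
\begin{enumerate}
\item[(i)] We have $|\mc F|\le e^{BN}$.
\item[(ii)] Each $z\in\mc F$ is a product $uw$, where $u$ is $BY$-smooth,
$h(u)\le BY$ and $h(w)\le\eta Y$.
\item[(iii)] Let $\xi$ be a random completely multiplicative function with
$|\xi(p)|=1$ for $p\le X$, and let $R$ be a real random variable on the same
probability space. Let $\mc E\subset\mc F$ consist of at most $Y$ numbers, each
with $h(z)\ge\eta Y$. Suppose that
\begin{gather}
|\EE\,\xi(z)|\le e^{-BN}\qquad(z\in\mc F\setminus\mc E,\ z\ne1),\label{Ha}\\
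\PP\big(|R-F(\xi)|>Y^{-5}\big)\le e^{-BN}.\label{Hb}
\end{gather}
Then
\[
\PP(R>V)=\Phi(V)\bigg(1+O\bigg(\Big(\frac V{V_Y}\Big)^{\frac\s{1-\s}}\bigg)\bigg)
\qquad(V_0\le V\le c_0V_Y).
\]
The positive constants $V_0$, $c_0$ and the implied constant do not depend on
$D$ or $\eta$.
\end{enumerate}
\end{proposition}

The second proposition says that there are indeed only a few failures.

\begin{proposition}\label{P2}
Assume Vojta's inequality, and let $B\ge1$ and $Q\ge2$. Consider the positive
rational numbers $z=uw$, where $u$ is $(B\log Q)$-smooth, $h(u)\le B\log Q$ and
$h(w)\le\frac12\log Q$. At most $O_B(1)$ of them satisfy $|z-1|\le1/Q$. If $Q$
is a prime, then at most $O_B(1)$ of them satisfy $z\equiv1\pmod Q$.
\end{proposition}

We close this section with the sources of the method. For Proposition \ref{P2}
we apply Vojta's inequality on a blow-up, as Silverman \cite{Si} did for
greatest common divisors. The step from such an inequality to a bounded number
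of solutions is the one used in \cite{Div} for divisors in short intervals. The
free factor $w$ is what allows us to keep the large primes. For Proposition
\ref{P1} we truncate exponentials block by block, in the manner of Harper
\cite{Ha} and of Radziwi\l\l{} and Soundararajan \cite{RS}, and we recover the
tail from complex moments, as in \cite{LLR}. The blocks are chosen so that the
frequencies are both few and of the shape (ii). The exceptional frequencies are
handled by Lemma \ref{L3}.

\section{\textbf{Preliminaries}}

Put $a_p=p^{-\s}(\log p)^{-m}$ and
\[
f_p(\varphi)=\sum_{j\ge1}\frac{\cos(j\varphi-\theta)}{j^{m+1}p^{j\s}(\log p)^m},
\]
and let $f_p^*$ be the same sum restricted to $p^j\le X$. If
$\XX(p)=e^{i\varphi_p}$, then $Z=\sum_pf_p(\varphi_p)$ and
$F(\XX)=\sum_{p\le X}f^*_p(\varphi_p)$. The functions $f_p$ and $f_p^*$ have
mean zero. Together with their first two derivatives, they are $O(a_p)$ in the
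strip $|\Im\varphi|\le1/4$. We write $M(s)=\EE e^{sZ}$, so that $M(k)\ge1$ for
real $k$ by Jensen's inequality.

A real random variable $x$ with mean zero and $|x|\le b$ satisfies
\begin{equation}\label{hoeff}
\log\EE e^{x}\le\min(b,b^2).
\end{equation}
Also, for fixed $0<\tau\le1$ and $Y\ge Y_0(\tau)$ we have
\begin{equation}\label{psum}
\sum_p\min\big(\tau Sa_p,(\tau Sa_p)^2\big)\ll\tau^{1/\s}N,
\end{equation}
with an implied constant independent of $\tau$. To see this, split the sum at
$x=\tau^{1/\s}Y$ and use $\sum_{p\le x}a_p\ll x^{1-\s}(\log x)^{-m-1}$ and
$\sum_{p>x}a_p^2\ll x^{1-2\s}(\log x)^{-2m-1}$.

For $k>0$ let $\PP_k$ be the measure $e^{kZ}\,d\PP/M(k)$, with expectation
$\EE_k$. The $\varphi_p$ remain independent under $\PP_k$. The function
$V(k)=\EE_kZ$ is continuous and strictly increasing.

\begin{lemma}\label{L1}
Let $k$ be large, define $y$ by $k=y^\s(\log y)^m$, and put $n=y/\log y$. Then
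$V(k)\gg n/k$. Under $\PP_k$, the variable $k(Z-V(k))$ has a density $\rho_k$,
which is $O(n^{-1/2})$ everywhere and is $\gg n^{-1/2}$ on $[0,1]$.
Consequently, for $V=V(k)$,
\begin{equation}\label{tilt}
\Phi(V)=M(k)e^{-kV}\int_0^\infty e^{-x}\rho_k(x)\,dx
\asymp\frac{M(k)e^{-kV}}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x_p=k(f_p-\EE_kf_p)$. We first show that
\begin{equation}\label{third}
\EE_k|x_p|^3\ll\min(1,(ka_p)^3).
\end{equation}
The second bound is trivial. For the first, let $\psi_p=\max f_p-f_p$ and
$\mu_p(x)=\PP(\psi_p\le x)$. If $p$ is large, then $f_p/a_p$ is close to
$\cos(\varphi-\theta)$ in $C^2$, and so $\mu_p(x)\asymp\min(1,(x/a_p)^{1/2})$
uniformly in $p$. Each of the finitely many other $f_p$ is real analytic and not
constant, so the same relation holds with some positive exponent in place of
$1/2$. Hence $\mu_p(2x)\ll\mu_p(x)$ uniformly in $p$ and $x>0$. A dyadic
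decomposition now gives
\[
\EE\,(k\psi_p)^3e^{-k\psi_p}\ll\mu_p(1/k)\ll\EE\,e^{-k\psi_p}.
\]
Thus $\EE_k(k\psi_p)^3\ll1$, and \eqref{third} follows.

For $y<p\le2y$ we have $1/3\le ka_p\le1$, and
$kf_p=ka_p\cos(\varphi-\theta)+O(p^{-\s})$ in $C^2$. For these primes,
\[
\EE_k\,kf_p\gg1,\qquad \EE_kx_p^2\gg1,\qquad
|\EE_ke^{i\tau x_p}|\le\min\big(e^{-c\min(\tau^2,1)},\,C|\tau|^{-1/2}\big)
\]
for real $\tau$. Here the bound $C|\tau|^{-1/2}$ comes from van der Corput's
lemma. The other bound follows from Taylor's formula for small $|\tau|$, and
from compactness for $|\tau|$ in a fixed compact subset of $(0,\infty)$.

There are $\asymp n$ such primes, and $\EE_kf_p\ge0$ for every $p$. Hence
$V(k)\gg n/k$. By \eqref{third} and \eqref{psum}, the variance $v^2$ of
$\sum_px_p$ is $\asymp n$, and $\sum_p\EE_k|x_p|^3\ll n$. By Lyapunov's theorem,
the characteristic function of $v^{-1}\sum_px_p$ tends to $e^{-\tau^2/2}$ as
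$k\to\infty$. It is at most $e^{-c\tau^2}$ in modulus for $|\tau|\le v$, and it
is $O(e^{-cn}(v/\tau)^2)$ for $|\tau|>v$. The convergence therefore holds in
$L^1(\RR)$. By Fourier inversion, $v\rho_k(vx)$ tends uniformly to the standard
Gaussian density, which proves the lemma.
\end{proof}

In the next two lemmas and in the proof of Proposition \ref{P1}, the numbers $D$
and $\eta$ are as in that proposition, $Y$ is large in terms of them, and
\begin{equation}\label{srange}
s=k+i\upsilon,\qquad 0\le k\le S,\qquad|\upsilon|\le S.
\end{equation}
Note that $S\le Y$.

\begin{lemma}\label{L2}
We have $\EE e^{sF(\XX)}=M(s)+O(M(k)Y^{-5})$.
\end{lemma}

\begin{proof}
Write $Z=F(\XX)+\Delta+Z'$, where $\Delta=\sum_{p\le X}(f_p-f_p^*)$ and
$Z'=\sum_{p>X}f_p$. Then
\[
\Delta\ll\sum_{p\le\sqrt X}X^{-\s}+\sum_{p>\sqrt X}p^{-2\s}
\ll X^{1/2-\s}\le Y^{-6}.
\]
The variable $Z'$ is independent of $F(\XX)+\Delta$, and
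$\EE e^{sZ'}=\prod_{p>X}(1+O(S^2a_p^2))=1+O(Y^{-10})$. Hence
$M(s)=\EE e^{sF(\XX)}+O(Y^{-5}\EE e^{kF(\XX)})$. The case $s=k$ shows that
$\EE e^{kF(\XX)}\asymp M(k)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L3}
There is $c=c(D,\eta)>0$ such that every $X$-smooth $z$ with $h(z)\ge\eta Y$
satisfies
\[
\EE\,e^{sF(\XX)}\XX(z)\ll M(k)e^{-cN}.
\]
\end{lemma}

\begin{proof}
Write $z=\prod_pp^{v_p}$ and $\Omega=\sum_p|v_p|$, so that $\Omega\ge\eta N/D$.
The expectation is the product over $p\le X$ of
\[
I_p=\frac1{2\pi}\int_0^{2\pi}e^{sf_p^*(\varphi)+iv_p\varphi}\,d\varphi .
\]
We always have $|I_p|\le\EE e^{kf_p^*}$. If $v_p\ne0$, we replace $\varphi$ by
$\varphi\pm i\tau$, with the sign of $v_p$ and with $0<\tau\le1/4$. By Taylor's
formula,
\[
\Re\big(sf_p^*(\varphi\pm i\tau)\big)
=kf_p^*(\varphi)\mp\upsilon\tau(f_p^*)'(\varphi)+O(\tau^2Sa_p).
\]
Since $(f_p^*)'e^{kf_p^*}$ is the derivative of a periodic function, the middle
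term has mean zero with respect to the measure $e^{kf_p^*}d\varphi$. Therefore
\eqref{hoeff} gives
\[
|I_p|\le\EE e^{kf_p^*}\cdot\exp\Big(-\tau|v_p|+C\tau^2Sa_p
+C\min\big(\tau Sa_p,(\tau Sa_p)^2\big)\Big).
\]
As $Sa_p\le1$ for $p>Y$, the sum of $Sa_p$ over the primes with $v_p\ne0$ is
$O(N+\Omega)$. We multiply the bounds and use \eqref{psum} and Lemma \ref{L2}.
The expectation is
\[
\ll M(k)\exp\big(-\tau\Omega+C\tau^2\Omega+C\tau^{1/\s}N\big).
\]
Since $1/\s>1$, it suffices to take $\tau$ small in terms of $\eta/D$.
\end{proof}

The last lemma is the usual approximation by a Dirichlet polynomial; compare
\cite[Section 2]{GS}.

\begin{lemma}\label{L4}
Fix $0<\beta\le1$ and let $D$ be sufficiently large in terms of $\beta$. There
is $c_1=c_1(\s)>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $T$ be large and $(\log T)^\beta\le Y\le(\log T)^2$. With
$\xi(n)=n^{-it}$, we have $|\Re e^{-i\theta}\et_m(\s+it)-F(\xi)|\le Y^{-5}$ for
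all $t\in[T,2T]$ outside a set of measure $T^{1-c_1}$. Under the Riemann
Hypothesis there is no exception.
\item[(ii)] Let $q$ be a large prime and $(\log q)^\beta\le Y\le(\log q)^2$. For
all but at most $(q-1)q^{-c_1}$ characters $\chi$ modulo $q$, the character is
nonprincipal, $L(s,\chi)$ has no zero on $[\s,1]$, and
$|\Re e^{-i\theta}\et_m(\s,\chi)-F(\chi)|\le Y^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\s_0=(\s+1/2)/2$ and $\s_1=(\s_0+\s)/2$. Let $\mc L(w)$ be $\zeta(w+it)$ or
$L(w,\chi)$ with $\chi$ nonprincipal, and let $\mc Q$ be $T$ or $q$
accordingly. Suppose that $\mc L(w)\ne0$ for $\Re w>\s_0$, $|\Im w|\le X+2$.

By the Borel--Carath\'eodory theorem, $\log\mc L(w)\ll\log\mc Q$ for
$\Re w\ge\s_1$, $|\Im w|\le X$. We also have $\log\mc L(w)\ll2^{-\Re w}$ for
$\Re w\ge2$. Hence the $m$-th iterated integral is holomorphic and
$O(\log\mc Q)$ in the former region. We apply Perron's formula to its Dirichlet
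series, truncated at height $X$, and move the contour to $\Re w=\s_1$. The value
at $\s$ then differs from the sum over $n\le X$ by
$O(X^{\s_1-\s}\log\mc Q\log X)$. This is less than $Y^{-5}$ when $D$ is large.

It remains to count the failures of our supposition. Put
$b=3(1-\s_0)/(2-\s_0)<1$. The density estimates of Ingham and Montgomery
\cite[Chapter 12]{Mo71} state that $N(\s_0,3T)\ll T^b(\log T)^5$ and
$\sum_\chi N(\s_0,U,\chi)\ll(qU)^b(\log qU)^9$. Each zero of $\zeta(s)$ removes
a set of $t$ of measure $O(X)$, and $X\le(\log\mc Q)^{2D}$. We may thus take
$c_1=(1-b)/2$.
\end{proof}

\section{\textbf{Proofs of Proposition \ref{P1} and Theorem \ref{T3}}}

Nothing in this section uses Vojta's inequality.

\begin{proof}[Proof of Proposition \ref{P1}]
\emph{Step 1: the test functions.}
Put $\delta=2\s-1$, and let $j_0$ be a large integer depending on $D$ and
$\eta$. Write $F=F_0+\sum_{j_0<j\le D\ell}F_j$. Here $F_0$ collects the powers
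of the primes $p\le Ye^{j_0}$, and $F_j$ collects the powers of the primes in
$(Ye^{j-1},Ye^j]$. We call the latter prime powers the $j$-th block. Define
\[
\lambda_j=\frac N{j^3},\qquad J_j=\lceil20\lambda_j\rceil,\qquad
P_s=\prod_{j_0<j\le D\ell}\ \sum_{r=0}^{J_j}\frac{(sF_j)^r}{r!},\qquad
W_s=e^{sF_0}P_s .
\]
Note that $\lambda_j\ge\sqrt Y$. Let $G$ be the event that $S|F_j|\le\lambda_j$
for all $j>j_0$. On $G$ we have $|sF_j|\le2\lambda_j$, so the $j$-th factor of
$P_s$ is $e^{sF_j}(1+O(e^{-18\lambda_j}))$. Therefore
\begin{equation}\label{onG}
W_s=e^{sF}\big(1+O(e^{-\sqrt Y})\big)\qquad\text{on }G.
\end{equation}

We always have $|P_s|^2\le\prod_j(e^{4SF_j}+e^{-4SF_j})$. By independence,
\eqref{hoeff} and \eqref{psum}, it follows that
\begin{equation}\label{L2b}
\EE|P_s(\XX)|^2,\quad \EE|W_s(\XX)|^2,\quad \EE e^{2kF(\XX)}\ \le\ e^{C_0N},
\end{equation}
where $C_0>0$ does not depend on $D$, $\eta$ or $j_0$. Put
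\[
K=C_0+4,\qquad r_j=\Big\lceil\frac{2KN}{\delta j}\Big\rceil,\qquad
\Theta_j=\Big(\frac{SF_j}{\lambda_j}\Big)^{2r_j}.
\]
The sum of $(Sa_p)^2$ over the primes of the $j$-th block is
$O(Ne^{-\delta j})$. Hoeffding's inequality thus gives
$\EE(SF_j(\XX))^{2r}\le(CrNe^{-\delta j})^r$. If $j_0$ is large, we obtain
\begin{equation}\label{Theta}
\EE\,\Theta_j(\XX)\le\big(Cr_jj^6e^{-\delta j}/N\big)^{r_j}
\le e^{-\delta jr_j/2}\le e^{-KN}.
\end{equation}
Our test functions are $W_s$, $|W_s|^2$ and the $\Theta_j$.

\emph{Step 2: the set of frequencies.}
Let $\mc W$ be the set of products of factors $n^{\pm1}$, with $n\le X$ a prime
power, which are of one of two kinds. Either there are at most $2J_j$ factors
from the $j$-th block for each $j>j_0$ and no other factor, or there are at most
$2r_j$ factors, all from a single block $j>j_0$. Then $\mc W$ contains the
frequencies of $P_s$, of $|P_s|^2$ and of every $\Theta_j$.

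Each $w\in\mc W$ has $O(N/j_0)$ factors, and each factor has $h\le D\ell$. We
now fix $j_0$ so large that \eqref{Theta} holds and $h(w)\le\eta Y$ on $\mc W$.

The $j$-th block offers $n_j=O_D(Ne^j)$ factors. The number of products of at
most $r$ of them is at most $\binom{n_j+r}{r}\le(e(1+n_j/r))^r$. This is
$\exp(O_D(N/j^2))$ for $r=2J_j$, and $\exp(O_D(N))$ for $r=2r_j$. Hence
$|\mc W|\le\exp(O_D(N))$.

For $g(\xi)=\sum_z\hat g(z)\xi(z)$ put
$\|g\|=\sum_z|\hat g(z)|e^{h(z)/\ell}$. This norm is submultiplicative, and
\[
S\|F_0\|\ll\sum_{p\le Ye^{j_0}}Sa_p\ll_{j_0}N.
\]
Each test function is a product $g=g_0g_1$, where $g_0$ is $e^{sF_0}$,
$e^{2kF_0}$ or $1$, and the frequencies of $g_1$ lie in $\mc W$. Every
coefficient of $g_1$ is at most $\EE|g_1(\XX)|\le e^{C_0N}$ in modulus. So there
is $B_0=B_0(D,\eta)$ with
\begin{equation}\label{norms}
\|g_0\|\le e^{B_0N},\qquad\sum_w|\hat g_1(w)|\le e^{B_0N}.
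\end{equation}

Put $B_1=2B_0+K$. Let $\mc U$ be the set of $Ye^{j_0}$-smooth $u$ with
$h(u)\le B_1Y$, and put $\mc F=\mc U\mc W$. By Rankin's trick,
\[
|\mc U|\le e^{B_1N}\prod_{p\le Ye^{j_0}}\Big(1+\frac{2\ell}{\log p}\Big)
\le\exp(O_{D,\eta}(N)).
\]
Thus (i) and (ii) hold with a suitable $B\ge B_1$.

\emph{Step 3: complex moments.}
Let $\xi$, $R$ and $\mc E$ be as in (iii). By \eqref{norms}, the coefficients of
a test function $g$ have total mass at most $e^{2B_0N}$. Those outside $\mc F$
have total mass at most $e^{(2B_0-B_1)N}=e^{-KN}$. Since $\hat g(1)=\EE g(\XX)$,
hypothesis \eqref{Ha} gives
\begin{equation}\label{compare}
|\EE g(\xi)-\EE g(\XX)|\le\sum_{z\in\mc E}|\hat g(z)|+2e^{-KN}.
\end{equation}
If $g\ge0$, then $|\hat g(z)|\le\EE g(\XX)$. From \eqref{L2b}, \eqref{Theta} and
\eqref{compare} we therefore get
\[
\EE|W_s(\xi)|^2\le(Y+3)e^{C_0N},\qquad\EE\,\Theta_j(\xi)\le(Y+3)e^{-KN}.
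\]
Let $G'$ be the event that $G$ holds for $\xi$ and $|R-F(\xi)|\le Y^{-5}$. By
Markov's inequality, \eqref{Hb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{offG}
\PP(G'^{\,c})\le e^{-(K-1)N},\qquad
\EE\,|W_s(\xi)|\mathbf 1_{G'^{\,c}}\le e^{-N}.
\end{equation}

The same reasoning bounds the contribution of $G^c$ to $\EE|W_s(\XX)|$ and to
$\EE e^{kF(\XX)}$ by $e^{-N}$. With \eqref{onG} and Lemma \ref{L2} this gives
\[
\EE\,\big|W_s(\XX)-e^{sF(\XX)}\big|\ll M(k)e^{-\sqrt Y}.
\]
Now $\widehat{W_s}(z)=\EE\,W_s(\XX)\XX(1/z)$. Lemma \ref{L3} thus shows that
$\widehat{W_s}(z)\ll M(k)e^{-\sqrt Y}$ for $z\in\mc E$. By \eqref{compare} and
Lemma \ref{L2},
\[
\EE\,W_s(\xi)=M(s)+O(M(k)Y^{-5}).
\]
On $G'$ we have $W_s(\xi)=e^{sR}(1+O(Y^{-4}))$. Hence, by \eqref{offG},
\[
\EE\,\mathbf 1_{G'}e^{sR}
=M(s)+O\big(Y^{-4}(M(k)+\EE\,\mathbf 1_{G'}e^{kR})\big).
\]
The case $s=k$ shows that $\EE\,\mathbf 1_{G'}e^{kR}\ll M(k)$. We conclude that,
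in the whole range \eqref{srange},
\begin{equation}\label{moments}
\EE\,\mathbf 1_{G'}e^{sR}=M(s)+O(M(k)Y^{-4}).
\end{equation}

\emph{Step 4: the tail.}
By Lemma \ref{L1} there is $0<c_0\le1$ with $V(S)\ge c_0V_Y$. Given
$V_0\le V\le c_0V_Y$, choose $k$ with $V(k)=V$. Then $k$ is large and $k\le S$.
Let $y$, $n$ and $\rho_k$ be as in Lemma \ref{L1}, and put $U=S/k$. Since
$y\le Y$, we have $V/V_Y\gg(y/Y)^{1-\s}$ and $1/U\le(y/Y)^\s$. Thus
\begin{equation}\label{U}
1/U\ll(V/V_Y)^{\s/(1-\s)}.
\end{equation}

Let $\nu$ be the distribution of $k(R-V)$ under the measure
$\mathbf 1_{G'}e^{kR}\,d\PP/M(k)$, and put $\omega(x)=e^{-x}\mathbf 1_{x>0}$.
Then
\[
\PP(\{R>V\}\cap G')=M(k)e^{-kV}\int\omega\,d\nu .
\]
By \eqref{moments}, the characteristic functions of $\nu$ and of
$\rho_k(x)\,dx$ differ by $O(Y^{-4})$ on $[-U,U]$.

There are integrable functions $\omega_-\le\omega\le\omega_+$, with Fourier
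transforms supported in $[-U,U]$, such that $\int(\omega_+-\omega_-)\ll1/U$. To
construct them, write $\omega=\int_0^\infty e^{-b}\mathbf 1_{(0,b)}\,db$ and
replace each indicator function by its Selberg minorant or majorant \cite{Va}.
The Fourier transforms of $\omega_\pm$ are $O(1)$. Fourier inversion and Lemma
\ref{L1} therefore give
\[
\int\omega_\pm\,d\nu=\int\omega_\pm\rho_k\,dx+O(UY^{-4})
=\int\omega\rho_k\,dx+O\Big(\frac1{U\sqrt n}\Big),
\]
because $U\le Y$ and $n\le Y$. In view of \eqref{tilt}, this means that
\[
\PP(\{R>V\}\cap G')=\Phi(V)(1+O(1/U)).
\]
Finally $kV\le SV_Y=N$, so \eqref{tilt} gives $\Phi(V)\gg e^{-N}/\sqrt N$. Hence
$\PP(G'^{\,c})\le e^{-3N}\ll\Phi(V)/U$. Together with \eqref{U}, this proves
(iii).
\end{proof}

In the applications to characters, $\xi$ is a character chosen uniformly modulo
a prime $q>X$. We put $R=\Re e^{-i\theta}\et_m(\s,\xi)$, except that $R=0$ if
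$\xi$ is principal or $L(s,\xi)$ vanishes on $[\s,1]$. Then $\PP(R>V)=\Phi_q(V)$
for $V>0$, and $\EE\,\xi(z)=0$ unless $z\equiv1\pmod q$.

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $D$ large enough for Proposition \ref{P1} and for Lemma \ref{L4} with
$\beta=1$, and let $B=B(D,1/2)$. Put
\[
\kappa=\frac{\min(\e,c_1)}{3B},\qquad Y=\kappa\log Q\log\log Q .
\]
Then $N\le\kappa\log Q$ for large $Q$, and \eqref{Hb} follows from Lemma
\ref{L4}.

The set $\mc F$ does not depend on $q$. If $z=a/b\in\mc F$ and $z\ne1$, then
$0<|a-b|\le e^{(B+1)Y}$. So $z\equiv1\pmod q$ holds for at most $(B+1)Y$ primes
$q>Q$. We discard these primes for all such $z$. Their total number is at most
$(B+1)Ye^{BN}\le Q^\e$.

For every remaining $q\in(Q,2Q]$, condition \eqref{Ha} holds with $\mc E$
empty. Since $V_Y\sim\kappa^{1-\s}M_q$, the theorem follows from Proposition
\ref{P1}.
\end{proof}

\section{\textbf{Proofs of Proposition \ref{P2} and Theorems \ref{T1}, \ref{T2} and \ref{T4}}}

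\begin{proof}[Proof of Proposition \ref{P2}]
Let $\mc R$ be either of the two sets in question, and put
$r=\lceil8B\rceil+8$. Let $\mc X$ be the blow-up of $\mathbf P^r$ at the point
$(1:\cdots:1)$, with exceptional divisor $E$. Let $\mc D$ be the pull-back of
the sum of the $r+1$ coordinate hyperplanes. These do not pass through the
centre of the blow-up. Hence $\mc D$ has simple normal crossings, and
$\mc K+\mc D$ is linearly equivalent to $(r-1)E$.

Let $z_1,\dots,z_r\in\mc R$ with $z_1\ne1$, and let $P\in\mc X(\QQ)$ lie above
$(1:z_1:\cdots:z_r)$. Up to a bounded function,
\[
h_E(P)=\sum_v\max\Big(0,\ -\log\max_i|z_i-1|_v\Big),
\]
where $v$ runs over the places of $\QQ$; see \cite{Si}. The term $v=\infty$ in
the first case, and the term $v=Q$ in the second, is at least $\log Q$.

The point $P$ meets $\mc D$ only at primes which occur in some $z_i=u_iw_i$. All
the $u_i$ draw on the same primes, and each prime is counted once. Therefore
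\[
N^{(1)}(\mc D,P)\le\sum_{p\le B\log Q}\log p+\sum_{i=1}^rh(w_i)
\le\Big(2B+\frac r2\Big)\log Q .
\]
For a fixed ample divisor $\mc A$ we have
$h_{\mc A}(P)\ll_r1+\sum_ih(z_i)\ll_B\log Q$. We choose $\e=\e(B)$ so that
$\e h_{\mc A}(P)\le\frac r4\log Q$.

The image of the exceptional set $\mc Z$ lies in a hypersurface. So there is a
nonzero polynomial $\Pi\in\QQ[z_1,\dots,z_r]$, divisible by $z_1-1$ and
depending only on $B$, such that $\Pi(z_1,\dots,z_r)\ne0$ implies
\[
(r-1)\log Q\le\Big(2B+\frac{3r}4\Big)\log Q+O_B(1).
\]
By the choice of $r$, this says that $\log Q=O_B(1)$.

Thus, if $Q$ is large in terms of $B$, then $\Pi$ vanishes on all of $\mc R^r$.
A nonzero polynomial cannot do so when $|\mc R|>\deg\Pi$. Hence
$|\mc R|\le\deg\Pi$. For the remaining $Q$ the elements of $\mc R$ have bounded
height, and the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
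We treat both assertions at once, taking $H=T$ and $\beta=1$ for the first. Let
$t$ be uniform on $[T,T+H]$, and put $\xi(n)=n^{-it}$ and
$R=\Re e^{-i\theta}\et_m(\s+it)$. Fix $D$ large enough for Proposition \ref{P1}
and Lemma \ref{L4}. Let $A'$ be a large constant, and put
\[
Y=A'\log H,\qquad\eta=\frac1{4A'},\qquad Q=H^{1/2},\qquad B=B(D,\eta).
\]
Then $\eta Y=\frac12\log Q$. Since $N=o(\log H)$, condition \eqref{Hb} follows
from Lemma \ref{L4}.

Let $\mc E$ be the set of $z\in\mc F$ with $0<|z-1|\le1/Q$. By property (ii) and
Proposition \ref{P2}, applied with $2A'B$ in place of $B$, the size of $\mc E$
is bounded as $T\to\infty$. Each $z\in\mc E$ has denominator at least $Q$, so
$h(z)\ge\eta Y$. For any other $z\in\mc F$ with $z\ne1$,
\[
|\EE\,\xi(z)|\le\frac2{H|\log z|}\ll H^{-1/2}.
\]
This gives \eqref{Ha} for large $T$.

In the range of the theorem, $V/V_Y\le(1+o(1))A(A')^{\s-1}$. This is less than
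$c_0$ if $A'$ is large. Proposition \ref{P1} now shows that
\[
\limsup_{T\to\infty}\ \sup_V\Big|\frac{\Phi_{T,H}(V)}{\Phi(V)}-1\Big|
\ll A^{\s/(1-\s)}(A')^{-\s},
\]
with an implied constant independent of $A'$. Letting $A'\to\infty$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\xi$, $R$ and $D$ as in the proof of Theorem \ref{T3}, with $Y=A'\log q$
and $\eta=1/(2A')$. Since $N=o(\log q)$, Lemma \ref{L4} gives \eqref{Hb}.

Let $\mc E$ be the set of $z\in\mc F$ with $z\equiv1\pmod q$ and $z\ne1$. Its
size is bounded, by Proposition \ref{P2} with $Q=q$. Its elements satisfy
$h(z)\ge\log q\ge\eta Y$. Condition \eqref{Ha} holds by orthogonality. We apply
Proposition \ref{P1} and let $A'\to\infty$, as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $I$ be the interval, and put $Q=e^{\e y/2}$ and $J=\lceil4\e^{-3}\rceil$.
The Fej\'er kernel $\phi(x)=\sum_{|v|<J}(1-|v|/J)x^v$ is nonnegative for
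$|x|=1$. Consider
\[
g(t)=\Big(\e^3\pi(y)-\sum_{p\le y}|p^{it}-w_p|^2\Big)
\prod_{p\le y}\phi(p^{it}\overline{w_p})=\sum_z\hat g(z)z^{it}.
\]
Its constant term is $\hat g(1)=(\e^3-2/J)\pi(y)\ge\e^3\pi(y)/2$, and
$\sum_z|\hat g(z)|\le5\pi(y)J^{\pi(y)}=e^{o(y)}$. The frequencies with
$|z-1|>1/Q$ therefore contribute $O(e^{o(y)}/Q)=o(1)$ to the mean of $g$ over
$I$.

Every frequency is $y$-smooth and has exponents at most $J$ in modulus, so that
$h(z)\le2Jy$. By Proposition \ref{P2}, only $O_\e(1)$ frequencies satisfy
$0<|z-1|\le1/Q$. Each of them has $h(z)\ge\log Q$, and so involves at least
$d=\e y/(2J\log y)$ distinct primes. Its coefficient is at most
$5\pi(y)(1-1/J)^{d-1}=o(1)$ in modulus.

Hence the mean of $g$ over $I$ is positive. It follows that some $t\in I$
satisfies $\sum_{p\le y}|p^{it}-w_p|^2<\e^3\pi(y)$, and this $t$ has the
required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
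We use the convolution of Montgomery \cite{Mo77}. Let $A$ be large,
$x=A\log H$, and let $t$ lie in the middle third of $[T,T+H]$. The kernel
$\kappa(u)=2\sin^2(u/2)/(\pi u^2)$ satisfies
$\int\kappa(u)e^{i\lambda u}\,du=\max(0,1-|\lambda|)$. Put
\[
\mc I(t)=\int_{-H/3}^{H/3}\log L(\s+it+iu)\,\kappa(u)\big(1+\cos(u\log x)\big)\,du .
\]
We move the path to the line on which the argument of $L$ has real part $2$,
complete it, and integrate term by term. The errors are $O(x^2\log T/H)=O(1)$.
The term $n=2$ and the higher prime powers contribute $O(1)$. Thus
\[
\mc I(t)=\frac12\sum_{x/e<p<ex}\frac{b(p)}{p^{\s+it}}
\Big(1-\Big|\log\frac px\Big|\Big)+O(1).
\]

Apply Theorem \ref{T4} with $y=3x$, with a sufficiently small $\e\le1/(4A)$, and
with $w_p$ chosen so that $e^{-i\theta}b(p)\overline{w_p}=|b(p)|$. This is
possible because $e^{\e y}\le H/3$. We obtain a $t$ with
$\Re e^{-i\theta}\mc I(t)\gg x^{1-\s}/\log x$, where the implied constant does
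not depend on $A$.

The weight in $\mc I(t)$ is nonnegative and has mass at most $2$. The maximum in
the corollary is therefore $\gg A^{1-\s}(\log H)^{1-\s}/\log\log H$ for large
$T$. Since $A$ is arbitrary, the corollary follows.
\end{proof}

\end{document}
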